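# Reverse greedy for metric k-median: a simpler proof and a tight bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chrobak, Kenyon and Young proved that the approximation ratio of reverse greedy for metric $k$-median lies between $\Omega(\log n/\log\log n)$ and $O(\log n)$. We give a simpler, self-contained proof. The lower bound uses a metric in which every distance is either the maximum or the sum of two "radii", and it needs only one counting estimate. Adding one family of points to the same construction closes the gap: the ratio is $\Theta(\log(n-k+1))$ for all $1\le k<n$.

## 1. Introduction

Let $(X,d)$ be a finite metric space. For nonempty $R\subseteq X$, put
$$\mathrm{cost}(R)=\sum_{x\in X}d(x,R),\qquad \mathrm{OPT}_k=\min_{|R|=k}\mathrm{cost}(R).$$
Call the points of $R$ *open*. The *price* of an open point $v$ is $\mathrm{cost}(R-v)-\mathrm{cost}(R)$. *Reverse greedy* starts with all points open and repeatedly closes a point of least price, until $k$ points remain.

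For $1\le k<n$, let $\alpha(n,k)$ be its worst-case approximation ratio on spaces with at most $n$ points. Write $H_j=1+\frac12+\dots+\frac1j$.

### Previous work

Fiat proposed the algorithm and asked whether its ratio is constant. Chrobak, Kenyon and Young gave the following answer.

**Theorem 1** ([1]). $\ \alpha(n,k)\le 2H_{n-k}$, and $\alpha(n,k)=\Omega\!\left(\dfrac{\log(n/k)}{\log\log(n/k)}\right)$.

Their upper bound combines a projection lemma (see also [2]) with supermodularity of the cost. Their lower bound uses shortest paths in a tree with an extra hub joined to all leaves. A node on level $j$ has $(j+1)^3$ children and weight $j!^3$. That analysis estimates three series and breaks ties adversarially.

The upper bound has since been adapted to fast deterministic clustering [3] and to capacitated clustering [4]. The algorithm has also been analysed for $k$-center [5]. I know of no simpler proof of Theorem 1 and no improvement of either bound. Both bounds are still quoted in [3].

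### What is new

**A simpler proof of Theorem 1 (Sections 2–4).** The main simplification is in the lower bound. We keep the idea of [1] that greedy should close a weighted tree from the leaves upward, but we change the metric.

- Distances are given by a formula, so there is no hub and there are no shortest paths to determine.
- The tree is regular, and there are no factorials or series.
- One estimate, inequality (1), bounds the price of a greedy step, the optimum and the size of the instance.
- The bound holds however ties are broken.

The upper bound is a streamlining of the argument in [1]. It uses the same triangle inequality, but chooses the point to close by pigeonhole, so supermodularity is not needed.

**A tight bound (Section 5).** The same metric gives a short proof of a stronger result.

**Theorem 2.** For all $1\le k<n$,
$$\tfrac1{119}\log_2(n-k+1)\ \le\ \alpha(n,k)\ \le\ 2H_{n-k}.$$
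The lower bound holds under every tie-breaking rule.

The constant is not optimized. Section 5 is not needed for Theorem 1.

## 2. The upper bound

Let $M$ be an optimal solution, and suppose $j>k$ points are open. Let each $\mu\in M$ mark one nearest open point, and assign each $x\in X$ to one nearest open point. At least $j-k$ open points are unmarked. So for some unmarked open point $v$,
$$\sum_{x\text{ assigned to }v}d(x,M)\le\frac{\mathrm{OPT}_k}{j-k}.$$

Let $x$ be assigned to $v$, let $\mu\in M$ be nearest to $x$, and let $q\ne v$ be the point marked by $\mu$. Then
$$d(x,q)\le d(x,\mu)+d(\mu,q)\le d(x,\mu)+d(\mu,v)\le 2d(x,M)+d(x,v).$$
Hence $v$ has price at most $2\,\mathrm{OPT}_k/(j-k)$, and greedy pays no more than this. The initial cost is $0$, so summing over $j=k+1,\dots,|X|$ gives $\alpha(n,k)\le 2H_{n-k}$. ∎

## 3. The lower bound

In this section $k=1$, and each point $p$ has a positive integer weight $w(p)$, so that $\mathrm{cost}(R)=\sum_p w(p)\,d(p,R)$. Section 4 removes the weights and handles general $k$.

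### Max-or-sum metrics

Give each point $p$ a *radius* $r(p)\ge1$, and declare some unordered pairs of points *linked*. For $p\neq q$, set
$$d(p,q)=\begin{cases}\max\{r(p),r(q)\}&\text{if $p$ and $q$ are linked,}\\ r(p)+r(q)&\text{otherwise.}\end{cases}$$
This is a metric for every choice of links, since distinct points $p,q,z$ satisfy
$$d(p,q)\le r(p)+r(q)\le d(p,z)+d(z,q).$$
When all radii are $1$, this is the familiar fact that distances in $\{1,2\}$ always form a metric.

The *mass* of a point is $m(p)=w(p)r(p)$, and $m(A)$ denotes the total mass of a set $A$.

**Lemma 3.** Let $R$ be the open set, with $|R|\ge2$, and let $v\in R$.

(a) The price of $v$ is at least $m(v)$.

(b) Suppose $d(p,R-v)\le r(p)+r(v)$ for every $p$. Then the price of $v$ is at most $2m(A)$, where $A$ consists of $v$ and the closed points linked to $v$.

(c) If some point has radius $1$, then $\mathrm{OPT}_1\le 2m(X)$.

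*Proof.* (a) Every other point is at distance at least $r(v)$ from $v$.

(b) Closing $v$ raises $d(p,R)$ by
$$\max\{0,\ d(p,R-v)-d(p,v)\}\le r(p)+r(v)-d(p,v).$$
The right side is always at most $2r(p)$, and it is $0$ if $p\ne v$ is not linked to $v$. Open points other than $v$ are unaffected.

(c) Every $p$ is within $r(p)+1\le 2r(p)$ of that point. ∎

### The instance

Fix $h\ge2$ and put $b=2h^2$. Take the complete $b$-ary tree with leaves on level $1$ and root on level $h$.

- The radius of a node is its level.
- Each node is linked to all its ancestors.
- Leaves have weight $1$, and nodes on level $\ell\ge2$ have weight $2b^{\ell-2}$.

**Proposition 4.** This instance has total weight at most $(2h^2)^h$. Every run of reverse greedy ends at the root, with ratio greater than $h/4$.

*Proof.* Let $T_v$ be the subtree rooted at a node $v$ on level $i$. Its leaves have total mass $b^{i-1}$. It has fewer than $h$ other levels. Each of them has total weight $2b^{i-2}$, and so has mass at most $2hb^{i-2}=b^{i-1}/h$. Therefore
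$$m(T_v)<2b^{i-1}.\tag{1}$$

Say that greedy is in *stage $i$* if the open set consists of all nodes above level $i$ and a nonempty set of nodes on level $i$. It starts in stage $1$.

Consider stage $i<h$ and an open node $v$ on level $i$. Every node on a level at most $i$ is at distance $i+1$ from its open ancestor on level $i+1$, and all higher nodes are open. So Lemma 3(b) applies, and $v$ has price at most $2m(T_v)<4b^{i-1}$. By Lemma 3(a), a node on level $\ell>i$ has price at least $2\ell b^{\ell-2}\ge4b^{i-1}$.

Thus greedy closes a node on level $i$. It passes through the stages in order and ends at the root, where the leaves alone cost $hb^{h-1}$.

Finally, (1) at the root gives $m(X)<2b^{h-1}$. Hence $\mathrm{OPT}_1<4b^{h-1}$ by Lemma 3(c), and the total weight is at most $m(X)<b^h$. ∎

## 4. Unweighted spaces and general k

**Lemma 5.** Suppose that every run with $k=1$ has ratio greater than $\beta$ on a weighted instance of total weight $W$. Then for each $k\ge1$ there is an unweighted metric space with $W+k-1$ points on which every run has ratio greater than $\beta$.

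*Proof.* Add $k-1$ points of weight $1$, each at distance $D$ from all other points, where $D$ exceeds $W$ times the old diameter. While at least two old points are open, their prices are unchanged and below $D$, and the new points have price at least $D$. So greedy runs as before and ends with the same cost. The optimum is at most the old $\mathrm{OPT}_1$.

Next replace each point $p$ by $w(p)$ coincident copies. The last open copy of a point has positive price, and a redundant copy has price $0$. So greedy first closes all but one copy of each point, and then runs as on the weighted instance.

Finally, add $\varepsilon>0$ to every distance between distinct points. The result is a metric. The cost of every $j$-element set rises by exactly $\varepsilon(W+k-1-j)$, so the possible runs do not change. For small $\varepsilon$, all their ratios still exceed $\beta$. ∎

Apply Lemma 5 to Proposition 4, using the largest $h$ with $(2h^2)^h\le n/k$. The resulting space has at most $n/k+k-1\le n$ points, and
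$$\alpha(n,k)>\frac h4=\Omega\!\left(\frac{\log(n/k)}{\log\log(n/k)}\right).$$
**This completes the proof of Theorem 1.** ∎

## 5. The tight bound

In Section 3, a high node is kept open by its own weight. To make the total mass of these nodes small, the degree $b$ had to grow with $h$, and this caused the $\log\log n$ loss. Chrobak, Kenyon and Young suggested that a better example would have to spread the clients near the optimum across the remaining facilities [1, §4].

We do this with light points called *guards*. A guard is linked to every $s$-th node of a leaf-to-root path. When the node it protects is closed, it moves on to protect the next one. This reuse makes constant degree sufficient.

### The instance

Fix $h\ge2$. Take the complete $64$-ary tree on levels $1,\dots,h$, with radii and links as in Section 3. Give every node weight $2^h$.

For each leaf $u$, each $s\in\{1,\dots,h\}$ and each residue $a$ modulo $s$, add $2^{h-s}$ guards of *type* $(u,s,a)$. Each has weight $1$ and radius $s$, and is linked to

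- the nodes of the path from $u$ to the root whose level is congruent to $a$ modulo $s$, and
- the root.

Distances are given by the max-or-sum rule.

**Proposition 6.** This instance has total weight at most $128^h$. Every run of reverse greedy with $k=1$ ends at the root, with ratio greater than $h/16$.

*Proof.* Let $v$ be a node on level $i$. The leaves of $T_v$ have total weight $L_i=2^h64^{i-1}$. Let $F_v$ consist of $T_v$ and the guards of its leaves. Counting nodes by level and guards by radius gives
$$m(F_v)=L_i\left(\sum_{\ell=1}^{i}\frac{\ell}{64^{\ell-1}}+\sum_{s=1}^{h}\frac{s^2}{2^s}\right)<(2+6)L_i=8L_i.\tag{2}$$

*Step 1: the guards are closed first.* A guard of radius $s$ is linked to a node on one of the levels $1,\dots,s$. That node is at distance $s$ from the guard, and no other point is closer. So while all nodes are open, closing a guard affects only that guard, and its price is $s\le h$. Every node has price at least $2^h>h$, by Lemma 3(a). Greedy therefore closes all the guards and reaches stage $1$, with stages defined as in Proposition 4.

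*Step 2: in stage $i<h$, an open node $v$ on level $i$ has price less than $16L_i$.* We check the hypothesis of Lemma 3(b). It holds for nodes exactly as in Proposition 4. A guard of radius $s$ is linked to a node on one of the levels $i+1,\dots,i+s$: use its residue class if $i+s\le h$, and the root otherwise. That node is open, differs from $v$, and is within distance $s+i$ of the guard.

Since $v$ is not the root, every closed point linked to $v$ lies in $F_v$. So $v$ has price at most $2m(F_v)<16L_i$.

*Step 3: in stage $i<h$, a node $f$ on level $\ell>i$ has price at least $16L_i$.* Put $s=\ell-i+1$, so that $2\le s\le\ell$. Consider a guard of type $(u,s,\ell\bmod s)$, where $u$ is a leaf below $f$. It is at distance $\ell$ from $f$. Every other open node is at distance at least $\ell+1$ from it:

- An open node not linked to the guard is at distance at least $s+i=\ell+1$.
- The linked nodes below level $\ell$ have level at most $\ell-s=i-1$, so they are closed. All remaining linked nodes except $f$ have radius at least $\ell+1$.

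Each such guard therefore adds at least $1$ to the price of $f$. The number of these guards is
$$64^{\ell-1}\,2^{h-s}=\tfrac12\cdot32^{\,s-1}L_i\ \ge\ 16L_i.$$

By Steps 2 and 3, greedy passes through the stages in order and ends at the root, where the leaves alone cost $hL_h$. At the root, (2) gives $m(X)<8L_h$. Hence $\mathrm{OPT}_1<16L_h$ by Lemma 3(c), and the total weight is less than $8L_h<128^h$. ∎

*Proof of Theorem 2.* Section 2 gives the upper bound. For the lower bound, put $N=n-k+1$ and $h=\lfloor\log_{128}N\rfloor$. If $h\ge2$, Proposition 6 and Lemma 5 give a space with at most $n$ points on which every run has ratio at least $h/16$. If $h<2$, any instance has this property, because ratios are at least $1$. In both cases every run has ratio at least
$$\max\left\{1,\frac h{16}\right\}\ge\frac{h+1}{17}>\frac{\log_2N}{119}.\qquad∎$$

**Remark (exactly $n$ points).** Both lower bounds also hold, with smaller constants, for spaces with exactly $n$ points. We may assume that $N=n-k+1$ is large. Take the largest $h$ for which the total weight satisfies $W\le\sqrt N$, and write $N=tW+e$ with $0\le e<W\le t$. Multiply all weights by $t$ and add $e$ to the weight of the root.

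While the root is open, its price is multiplied by at least $t$, and all other prices by exactly $t$. So every run still ends at the root. The final cost is multiplied by $t$ and the optimum by at most $2t$, so the ratio is at worst halved. Now apply Lemma 5.
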